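\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sh}{\mathrm{sh}}

\title{Firmaments and lifting points in every characteristic}
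\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a firmament to every morphism of finite type between Noetherian schemes. It decides which points lift \'etale locally when the residue characteristic is zero or exceeds an explicit bound, and it decides lifting up to purely wild ramification at every prime. Over Dedekind domains, the lifts exist on \'etale covers of uniformly bounded degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{problem}\label{prob}
Let $f\colon X\to Y$ be a morphism of schemes and $S$ the spectrum of a valuation ring or a Dedekind domain. Decide from finitely many contact orders whether a point $y\in Y(S)$ comes from $X$ \'etale locally on $S$.
\end{problem}

Abramovich proposed an answer in terms of firmaments \cite[\S2.4]{Abr}. Herr, Mehidi, Pieropan and Poiret proved it for dominant morphisms of proper varieties over the fraction field of a Dedekind domain of characteristic zero \cite[Theorem 1.12]{HMPP}. Their proof rests on toroidalization \cite{ADK}. Accordingly, it replaces $f$ by a birational model, treats the points of a dense open set, and discards an unspecified finite set of primes, among them the primes of bad reduction of the model. It does not bound the \'etale cover.

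We treat every morphism of finite type, every point and every characteristic. The exceptional primes are bounded by the degrees and dimensions of the fibres, and a weaker criterion survives even at those primes.

\subsection{Firmaments}

Let $R$ be a valuation ring with value group $G$, and let $y\in Y(R)$. The \emph{contact order} $n_y(Z)\in G_{\ge0}\cup\{\infty\}$ of $y$ with a closed subscheme $Z$ of a Noetherian scheme $Y$ is the valuation of a generator of the ideal of $y^{-1}(Z)$.

\begin{definition}\label{def:firmament}
A \emph{chart} on $Y$ consists of closed subschemes $Z_0,\dots,Z_n$ and a homomorphism $\theta\colon\NN^n\to M$ to a fine saturated monoid. The point $y$ \emph{lies in} the chart if it factors through $Z_0$ and there is a homomorphism $h\colon M\to G_{\ge0}$ with
\[
h(\theta(e_j))=n_y(Z_j)\qquad(1\le j\le n).
\]
A \emph{firmament} $\Gamma$ is a finite set of charts, and $y$ \emph{lies in} $\Gamma$ if it lies in one of them. It \emph{lies in} $\Gamma[1/p]$ if the same holds with $h$ valued in $G[1/p]_{\ge0}$.
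\end{definition}

For $G=\ZZ$, a chart asks that the vector of contact orders belong to the image of $\Hom(M,\NN)\to\NN^n$. This is the local shape of the firmaments in \cite{Abr} and \cite[Definition 4.2]{HMPP}, except that our monoids need not come from a log structure on $X$.

\begin{definition}\label{def:bound}
Let $f\colon X\to Y$ be a morphism of finite type between Noetherian schemes. Cover $Y$ by finitely many affine opens $Y_i$, cover each $f^{-1}(Y_i)$ by finitely many affine opens $X_{ij}$, and choose closed immersions $X_{ij}\subseteq\Aff^m_{Y_i}$. An integer $N\ge1$ is a \emph{fibre bound} for $f$ if, for some such choice,
\[
\delta^{2^r}\le N
\]
whenever a fibre of some $X_{ij}\to Y_i$ has an irreducible component of dimension $r$ and of degree $\delta$ (for its reduced structure).
\end{definition}

Fibre bounds always exist. If the $X_{ij}$ are defined by equations of degree at most $D$, then $\delta\le D^{m-r}$ by B\'ezout's theorem. So $N=D^{2^{m-1}}$ works, whatever the base and the coefficients are.

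\begin{theorem}[\S\ref{s:firmament}]\label{thm:main}
Let $f\colon X\to Y$ be a morphism of finite type between Noetherian schemes, with fibre bound $N$. There is a firmament $\Gamma$ on $Y$ such that the following hold for every valuation ring $R$, of residue characteristic $p\ge0$, and every $y\in Y(R)$.
\begin{enumerate}
\item If $y$ lifts to $X$ over the strict henselization $R^{\sh}$, then $y$ lies in $\Gamma$.
\item If $p=0$ or $p>N$, the converse is true.
\item If $p>0$, then $y$ lies in $\Gamma[1/p]$ if and only if it lifts to $X$ over the valuation ring of a finite valued field extension whose ramification index is a power of $p$.
\end{enumerate}
\end{theorem}

No flatness, properness or separability is assumed, and the proof uses no resolution of singularities. On the points covered both by part (2) and by \cite[Theorem 1.12]{HMPP}, the firmament $\Gamma$ and the toroidal one impose the same condition, since both characterize lifting.

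\subsection{Application to rational points}

By an \emph{\'etale cover} of an integral scheme $S$ we mean a quasicompact \'etale surjection $S'\to S$. Its \emph{degree} is the length of its generic fibre.

\begin{theorem}[\S\ref{s:global}]\label{thm:global}
Let $f$, $N$, $\Gamma$ be as in Theorem \ref{thm:main}. There is an integer $d$ with the following properties. Let $A$ be any Dedekind domain in which $N!$ is invertible, with fraction field $K$ and spectrum $S$, and let $y\in Y(S)$.
\begin{enumerate}
\item The point $y$ lies in $\Gamma$ at every prime of $A$ if and only if it lifts to $X$ over an \'etale cover $S'\to S$ of degree at most $d$.
\item Suppose moreover that $f$ is proper, that $K$ is Hilbertian, and that $X\times_Y\Spec K$ is smooth and geometrically connected. Then $S'$ can be chosen connected in (1).
\end{enumerate}
\end{theorem}

The integer $d$ depends neither on $A$ nor on $y$. In \cite[Corollary 4.17]{HMPP} a point is lifted by finitely many extensions of $K$, with no bound on their number or degrees, and one extension is shown to suffice for split toric morphisms \cite[Remark 4.19]{HMPP}. Part (2), which applies to all global fields, gives a single extension of bounded degree with an unramified prime above each prime of $A$.

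One would like the exact criterion to hold at all primes, and the cover $S'\to S$ to be finite. Both are false.

\begin{theorem}[\S\ref{ss:examples}]\label{thm:limits}
\leavevmode
\begin{enumerate}
\item Let $r\ge0$ and $q\ge2$ be integers, and let $R$ be a strictly henselian discrete valuation ring of residue characteristic $0<p<q^{r+1}$. There is a family of hypersurfaces of dimension $r$ and degree at most $(r+1)^2q$ over $\mathbb G_{m,R}$ for which no finite list of contact orders determines which $R$-points lift.
\item There is a proper morphism $X\to\Aff^2_\CC$ with the following property. For every nonempty open $S\subseteq\Spec\CC[t]$, a Zariski dense set of points of $\Aff^2_{\CC(t)}$, with smooth geometrically connected fibres, lift over an \'etale cover of $S$ but over no finite \'etale cover.
\end{enumerate}
\end{theorem}

For $r=0$ the family in (1) is the $p$th power map, which has fibre bound $p$. So the inequality $p>N$ cannot be relaxed to $p\ge N$. For any $r$, part (1) shows that $\delta^{2^r}$ cannot be replaced by a function that is $o(\delta^{r+1})$. Our exponent is therefore optimal for $r\le1$. We have not determined the best exponent for $r\ge2$; it lies between $r+1$ and $2^r$.

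\subsection{Context and earlier work}

Logarithmic lifting criteria in characteristic zero also appear in \cite{LSS} and \cite[Proposition 5.4]{BLS}. Over a base of characteristic zero, Denef's Tameness Theorem \cite[\S5]{Den} shows that lifting over henselian valuation rings depends on finitely many multiplicative residues, after an unspecified element of the base is inverted. It is a geometric form of the quantifier elimination theorems of Pas and Basarab \cite{Pas,Bas}. In positive residue characteristic, Kuhlmann proved relative quantifier elimination for algebraically maximal Kaplansky fields \cite[Theorem 2.6]{Kuh}; see also \cite{HH}. That class contains no discretely valued field.

Our local input is the transfer statement of Theorem \ref{thm:transfer}. Its case (b), and its case (a) in residue characteristic zero, can be deduced from these model-theoretic results; we give direct proofs. For the explicit bound we eliminate one variable at a time around roots of derivatives. This method goes back to Cohen \cite{Coh}, and the degrees square at each step as in Collins's algorithm \cite{Col}. Effective bounds for the Ax--Kochen--Ershov transfer principle were given by Brown \cite{Bro}. Our use of ultraproducts to obtain uniform bounds follows \cite{DS}.

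For smooth surjective schemes with geometrically irreducible generic fibre over an affine curve over a finite field, Tamagawa constructed points over finite \'etale covers \cite[Theorem (0.1)]{Tam}. Over number rings, finite covers of bounded degree do not suffice (Remark \ref{rmk:conics}). We do not know whether finite covers of unbounded degree do.

\subsection*{Conventions}
Valuations have arbitrary rank, may be trivial, and are all denoted by $v$. The value group of $K$ is $G_K$, and a ramification index is an index of value groups. Fields count as Dedekind domains. A valued field is \emph{strictly tame} if it is strictly henselian of residue characteristic $p>0$ and has no finite extension of degree divisible by $p$. Appendix \ref{app} collects the facts we need on these fields and on ultraproducts.

\section{Points and value groups}\label{s:transfer}

Throughout this section, $F$ is a valued field of residue characteristic $p\ge0$, and $K$, $K'$ are strictly henselian valued extensions of $F$. We are given an inclusion of ordered groups $G_K\subseteq G_{K'}$ over $G_F$, but no map between the fields. Points $x\in\overline K^m$ and $x'\in\overline{K'}^m$ \emph{match on} a set $\cP\subseteq F[X_1,\dots,X_m]$ if
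\[
v(P(x))=v(P(x'))\qquad\text{for all }P\in\cP.
\]

\begin{theorem}\label{thm:transfer}
Let $V\subseteq\Aff^m_F$ be an integral closed subscheme of dimension $r$ and degree $\delta$. Assume either
\begin{enumerate}
\item[(a)] $p=0$ or $p>\delta^{2^r}$, or
\item[(b)] $K$ and $K'$ are strictly tame.
\end{enumerate}
Then every $x\in V(K)$ matches some $x'\in V(K')$ on $\{X_1,\dots,X_m\}$.
\end{theorem}

\subsection{Large residue characteristic}

In the four lemmas below, $D\ge1$ is an integer such that $p=0$ or $p>D$. We begin by showing that the rationality of a root can be read off from valuations, in the spirit of Thom's lemma in real algebra.

\begin{lemma}\label{lem:roots}
Let $P\in K[T]$ be nonzero, of degree at most $D$.
\begin{enumerate}
\item If a closed disc in $\overline K$ with centre in $K$ contains a root of $P$, then it contains a $K$-rational root of a nonzero derivative $P^{(j)}$, $j\ge0$.
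\item If $P(\alpha)=0$ and $v(P^{(j)}(\alpha))\in G_K\cup\{\infty\}$ for all $j$, then $\alpha\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a disc $\{v(z-c)\ge v(\lambda)\}$, with $\lambda\in\overline K^\times$, contains exactly $e\ge1$ roots of $P$, counted with multiplicity. Up to a scalar, $P(c+\lambda T)$ has integral coefficients and its reduction has degree $e$. Since $e!$ is a unit, $Q=P^{(e-1)}$ satisfies
\begin{equation}\label{eq:linear}
Q(c+\lambda T)=\mu\,\widetilde Q(T),
\end{equation}
where $\mu\ne0$ and $\widetilde Q$ is integral with reduction of degree one. So $Q$ has exactly one root in the disc, and it is simple. If $c\in K$, the disc is Galois stable and this root lies in $K$. This proves (1).

In (2), $\alpha$ is separable over $K$ because its degree is at most $D$. Suppose that it has a conjugate $\sigma\alpha\ne\alpha$. Applying \eqref{eq:linear} with $c=\alpha$ and $\lambda=\sigma\alpha-\alpha$ gives
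\[
v\bigl(\sigma Q(\alpha)-Q(\alpha)\bigr)=v(\mu)\le v(Q(\alpha)).
\]
In particular $Q(\alpha)\ne0$, so $v(Q(\alpha))\in G_K$. This contradicts \eqref{eq:inertia}.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $c_{ij}\in\overline K$ and $c'_{ij}\in\overline{K'}$ for $1\le i\le\delta$ and $1\le j\le s$. Suppose that corresponding coefficients of the polynomials
\[
\prod_i\Bigl(T-\sum_jc_{ij}U_j\Bigr),\qquad \prod_i\Bigl(T-\sum_jc'_{ij}U_j\Bigr)
\]
in $T,U_1,\dots,U_s$ have equal valuations. After reordering the factors, $v(c_{ij})=v(c'_{ij})$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $H$ be a nonzero ordered group containing the value groups of $\overline K$ and $\overline{K'}$. For $u\in H^s$, give $\overline K(U)$ and $\overline{K'}(U)$ the Gauss valuations with $v(U_j)=-u_j$. The valuations of the coefficients of a monic polynomial in $T$ determine how many of its roots are integral. Hence
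\[
\#\{i: v(c_{ij})\ge u_j\text{ for all }j\}=\#\{i: v(c'_{ij})\ge u_j\text{ for all }j\}.
\]
Taking $u_j$ large shows that this remains true when some $u_j$ are $\infty$. If the multisets of vectors $(v(c_{ij}))_j$ and $(v(c'_{ij}))_j$ were different, a maximal vector $u$ at which their multiplicities differ would violate the equality.
\end{proof}

Say that $V\subseteq\Aff^m$, of dimension $r$, is in \emph{Noether position} if its closure in $\PP^m$ misses $\{X_0=\dots=X_r=0\}$, where $X_0$ is the homogenizing variable.

\begin{lemma}\label{lem:finite}
Let $V\subseteq\Aff^m_F$ be integral and in Noether position, of dimension $r$ and degree $\delta\le D$. Let $\cP\subseteq F[X_1,\dots,X_m]$ be a finite set of polynomials of degree at most $D$. There is a finite set $\cP^\flat\subseteq F[X_1,\dots,X_r]$ of polynomials of degree at most $D^2$ with the following property. If the projection $\xi\in K^r$ of $x\in V(K)$ matches $\xi'\in K'^r$ on $\cP^\flat$, then $x$ matches on $\cP$ a point $x'\in V(K')$ above $\xi'$.
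\end{lemma}

\begin{proof}
The homogeneous coordinate ring of $V$ is a finite graded algebra of rank $\delta$ over the normal ring $F[X_0,\dots,X_r]$. Its norm multiplies degrees by $\delta$. Dehomogenizing gives a norm $\Nm$ from $F[V]$ to $F[X_1,\dots,X_r]$, which extends to polynomials in further variables. Each
\[
P_j(X_1,\dots,X_r,T)=\Nm(T-X_j)\qquad(1\le j\le m)
\]
is monic in $T$ and has total degree $\delta$. Let $\cQ$ consist of $\cP$ and the polynomials $(\partial_T^kP_j)(X_1,\dots,X_r,X_j)$ for $0\le k\le\delta$. Let $\cP^\flat$ be the set of coefficients, with respect to $T$ and the $U_Q$, of
\[
\Phi=\Nm\Bigl(T-\sum_{Q\in\cQ}U_QQ\Bigr).
\]
They have degree at most $\delta D\le D^2$.

Let $\widetilde C$ be the integral closure of $F[V]$ in a normal closure of the extension $F(V)/F(X_1,\dots,X_r)$. The norm is a product of $\delta$ embeddings $F[V]\to\widetilde C$, one of which is the inclusion. Extend $x\colon F[V]\to K$ to a homomorphism $\widetilde C\to\overline K$. We obtain points $z_1=x,z_2,\dots,z_\delta\in V(\overline K)$ above $\xi$ with
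\[
\Phi(\xi)=\prod_{i=1}^\delta\Bigl(T-\sum_QU_QQ(z_i)\Bigr).
\]
Likewise, $\Phi(\xi')$ factors by means of points of $V(\overline{K'})$ above $\xi'$. By Lemma \ref{lem:forms}, one of these points, say $x'$, matches $x$ on $\cQ$. Its coordinate $x'_j$ is a root of $P_j(\xi',T)\in K'[T]$, and all derivatives of this polynomial at $x'_j$ have valuations in $G_K\cup\{\infty\}\subseteq G_{K'}\cup\{\infty\}$. Lemma \ref{lem:roots}(2), applied to $K'$, gives $x'_j\in K'$.
\end{proof}

\begin{lemma}\label{lem:line}
Assume that $F$ is infinite and $r\ge1$. Let $\cP\subseteq F[X_1,\dots,X_r]$ be a finite set of polynomials of degree at most $D$. After a linear change of coordinates, there is a finite set $\cP^\flat\subseteq F[X_1,\dots,X_{r-1}]$ of polynomials of degree at most $D^2$ with the following property. If $(\xi,t)\in K^{r-1}\times K$ and $\xi$ matches $\xi'\in K'^{r-1}$ on $\cP^\flat$, then $(\xi,t)$ matches $(\xi',t')$ on $\cP$ for some $t'\in K'$.
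\end{lemma}

\begin{proof}
Discard the zero polynomial, and choose coordinates so that $X_r^{\deg P}$ occurs in each $P\in\cP$. Enlarge $\cP$ by $X_r$ and by all nonzero iterated derivatives with respect to $X_r$; this preserves the condition. Each irreducible component of each hypersurface $\{P=0\}$, $P\in\cP$, is then in Noether position. Let $\cP^\flat$ be the union of the sets that Lemma \ref{lem:finite} attaches to $\cP$ and these components.

Among the roots of the polynomials $P(\xi,T)$, $P\in\cP$, choose $\alpha$ with $\rho=v(t-\alpha)$ maximal. If $\rho=\infty$, then $\alpha=t\in K$. Otherwise, Lemma \ref{lem:roots}(1) applied to the disc $\{v(z-t)\ge\rho\}$ lets us choose $\alpha\in K$. By Lemma \ref{lem:finite}, there is $\alpha'\in K'$ such that $(\xi,\alpha)$ matches $(\xi',\alpha')$ on $\cP$. If $\rho=\infty$, we are done.

Suppose that $\rho$ is finite, so that $\rho\in G_K$. By maximality, every root $\beta$ of $P(\xi,T)$ satisfies $v(t-\beta)=\min(\rho,v(\alpha-\beta))$. Thus $v(P(\xi,t))$ is the Gauss valuation of $P(\xi,T)$ on the disc of centre $\alpha$ and radius $\rho$. As $D!$ is a unit, Taylor's formula gives
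\[
v(P(\xi,t))=\min_k\bigl(v((\partial_{X_r}^kP)(\xi,\alpha))+k\rho\bigr).
\]
Pick $\lambda\in K'$ with $v(\lambda)=\rho$. The residue field of $K'$ is infinite. For $u$ a unit whose residue avoids finitely many values, $t'=\alpha'+\lambda u$ satisfies
\[
v(P(\xi',t'))=\min_k\bigl(v((\partial_{X_r}^kP)(\xi',\alpha'))+k\rho\bigr)
\]
for all $P\in\cP$. The two minima agree term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}(a)]
The strict henselization of $F$ embeds in both $K$ and $K'$. Replace $F$ by it, and $V$ by a component containing $x$. This makes $F$ infinite, preserves $r$, and does not increase $\delta$. Put $V$ in Noether position by a linear change of coordinates, and let $\cP$ be the set of original coordinates.

Lemma \ref{lem:finite} with $D=\delta$ reduces the problem to matching a point of $K^r$ on finitely many polynomials of degree at most $\delta^2$. Apply Lemma \ref{lem:line} successively with $D=\delta^2,\delta^4,\dots,\delta^{2^r}$. No variables remain, and matching on elements of $F$ is automatic.
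\end{proof}

\subsection{Strictly tame fields}

Now assume that $K$ and $K'$ are strictly tame. A \emph{configuration} over $K$ is a finite Galois stable subset of $\overline K$ with a Galois invariant colouring. An \emph{isometry} of coloured sets is a bijection preserving the colours and the valuations of differences. It need not respect any Galois action. The next lemma uses the principle, familiar from cluster pictures \cite{DDMM}, that distances control the action of tame inertia.

\begin{lemma}\label{lem:tree}
Let $\Lambda$ and $\Lambda'$ be isometric configurations over $K$ and $K'$. For every $t\in K$, there are $t'\in K'$ and an isometry $\iota\colon\Lambda\to\Lambda'$ such that $v(t'-\iota\alpha)=v(t-\alpha)$ for all $\alpha\in\Lambda$.
\end{lemma}

\begin{proof}
Galois orbits have cardinality prime to $p$. Averaging an orbit shows that every Galois stable disc, open or closed, contains a rational point.

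We use induction on $|\Lambda|$. The empty case is trivial. If $|\Lambda|=1$, both points are rational and the claim follows from $G_K\subseteq G_{K'}$. Otherwise, let $\rho$ be the least valuation of a difference of points of $\Lambda$. The closed discs $\Delta\supseteq\Lambda$ and $\Delta'\supseteq\Lambda'$ of radius $\rho$ are Galois stable, so they have rational centres $c$ and $c'$. If $t\notin\Delta$, any $\iota$ and any $t'$ with $v(t'-c')=v(t-c)$ will do. Assume that $t\in\Delta$.

Partition $\Delta$ and $\Delta'$ into open discs of radius $\rho$, which we call \emph{classes}. The \emph{type} of a class is the isometry class of its intersection with the configuration. Each nonempty type occurs the same finite number of times on the two sides, and the empty type occurs infinitely often. The class $\Omega$ of $t$ is Galois stable. We claim that $\Delta'$ has a Galois stable class $\Omega'$ of the same type.

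Let $n$ and $n'$ be the orders of $\rho$ modulo $G_K$ and $G_{K'}$, so that $n'\mid n$. Index the classes in $\Delta$ by the residue of $(z-c)/\lambda$, where $v(\lambda)=\rho$. By Lemma \ref{lem:tame}(1), Galois acts on them through multiplication by the full group $\mu_n$. The same holds for $\Delta'$ with $\mu_{n'}$. If $n'=1$, every class of $\Delta'$ is stable and the claim is clear. If $n'>1$, each side has exactly one stable class, and all other orbits have size divisible by $n'$. The number of classes of a given nonempty type is then $1$ modulo $n'$ if the stable class has this type, and $0$ modulo $n'$ otherwise. So the two stable classes have the same type, which proves the claim.

If this type is empty, take any rational $t'\in\Omega'$. Otherwise, apply the induction hypothesis to $\Lambda\cap\Omega$ and $\Lambda'\cap\Omega'$; the resulting $t'$ lies in $\Omega'$. In either case, extend the isometry by pairing the remaining classes according to their types. Points in distinct classes differ by an element of valuation $\rho$, so $t'$ and $\iota$ are as required.
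\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}(b)]
Let $\cP\subseteq F[T]$ be a finite set of nonzero polynomials. Their roots in $\overline K$ and $\overline{K'}$, coloured by their multiplicities in the members of $\cP$, form two configurations. These are isometric because all extensions of $v$ from $F$ to $\overline F$ are conjugate. By Lemma \ref{lem:tree}, the coordinate $x_1$ matches an element of $K'$ on $\cP$.

Taking an ultraproduct over the finite sets $\cP$, we find an element of an ultrapower $K'_1$ of $K'$ that matches $x_1$ on all of $F[T]$. It defines an $F$-embedding $F(x_1)\to K'_1$ preserving valuations. Since $K'_1$ is strictly tame, we may repeat the argument over $F(x_1)$, and so on. After $m$ steps we have a point $x'$ of $V$, over an iterated ultrapower of $K'$, with $v(x'_j)=v(x_j)$ for all $j$. By \L o\'s's theorem, such a point exists over $K'$.
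\end{proof}

\section{The firmament of a morphism}\label{s:firmament}

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:transfer} by two compactness arguments. Until the final proof, let $Y=\Spec B$ be Noetherian, let $X\subseteq\Aff^m_B$ be closed, and let $N$ be a fibre bound for this embedding.

Call a valuation ring \emph{admissible} if it is strictly henselian and, when its residue characteristic is a prime $p\le N$, strictly tame. Ultraproducts of admissible rings are admissible. In this section, a point $y\colon B\to R$ \emph{lifts} if it comes from $X(R)$.

\begin{lemma}\label{lem:push}
Let $y\colon B\to R$ and $y'\colon B\to R'$ be points in valuation rings with value groups $G$ and $G'$. Suppose that an order preserving homomorphism $\phi\colon G\to G'$ satisfies
\[
v(y'(b))=\phi(v(y(b)))\qquad\text{for all }b\in B,
\]
where $\phi(\infty)=\infty$. If $y$ lifts and $R'$ is admissible, then $y'$ lifts.
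\end{lemma}

\begin{proof}
Let $K$, $K'$ be the fraction fields, and let $x\in R^m$ be a lift of $y$. Replace the valuation of $K$ by $\phi\circ v$. The coordinates of $x$ remain integral, and now $G_K\subseteq G_{K'}$. The maps $y$ and $y'$ have the same kernel $\eta$, and $F=\kappa(\eta)$ is a common valued subfield of $K$ and $K'$. Let $p$ be its residue characteristic.

If $p=0$ or $p>N$, replace $K$ by its strict henselization. Otherwise $K'$ is strictly tame, so $G_K[1/p]\subseteq G_{K'}$, and we replace $K$ by the field $K^w$ of Lemma \ref{lem:tame}(2). In both cases, Theorem \ref{thm:transfer} applies to a component of $X_\eta$ containing $x$. It yields a point of $X_\eta(K')$ with integral coordinates, which is a lift of $y'$.
\end{proof}

Call a chart \emph{sufficient} if its subschemes $Z_1,\dots,Z_n$ are principal and every point of it with values in an admissible ring lifts.

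\begin{lemma}\label{lem:onechart}
Let $R$ be any valuation ring. If $y\colon B\to R$ lifts, then it lies in a sufficient chart.
\end{lemma}

\begin{proof}
Let $\eta=\ker y$ and let $G$ be the value group of $R$. Consider the pairs $i=(E,M)$, where $E\subseteq B\setminus\eta$ is finite and $M\subseteq G_{\ge0}$ is a fine saturated monoid containing $v(y(E))$. They form a directed set under inclusion, and they exhaust $B\setminus\eta$ and $G_{\ge0}$. Each defines a chart containing $y$:
\[
Z_0=V(\eta),\qquad Z_b=V(b),\qquad\theta(e_b)=v(y(b))\in M\qquad(b\in E).
\]

Suppose that none is sufficient. For each $i$, choose a point $y_i$ of the chart, in an admissible ring $R_i$, that does not lift. Let $h_i$ be a homomorphism witnessing that $y_i$ lies in the chart. The ultraproduct $y^*\colon B\to R^*$ does not lift, and $R^*$ is admissible. Every element of $G_{\ge0}$ is in the domain of almost all $h_i$. So the $h_i$ induce an order preserving homomorphism $\phi$ from $G$ to the value group of $R^*$, and $v(y^*(b))=\phi(v(y(b)))$ for all $b\in B$. This contradicts Lemma \ref{lem:push}.
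\end{proof}

\begin{proposition}\label{prop:affine}
Finitely many sufficient charts contain all the points, in all valuation rings, that lift.
\end{proposition}

\begin{proof}
Suppose not. For each finite set $\Psi$ of isomorphism classes of sufficient charts, choose a point $y_\Psi$ that lifts and lies in no member of $\Psi$. Their ultraproduct lifts, so it lies in a sufficient chart $c$ by Lemma \ref{lem:onechart}. Lying in $c$ is a first order condition, since $B$ is Noetherian and fine monoids are finitely presented. Hence almost all $y_\Psi$ lie in $c$. But almost all $\Psi$ contain $c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:affine} to each $X_{ij}\to Y_i$ of Definition \ref{def:bound}. Extend each resulting chart to $Y$ as follows: replace its subschemes by their schematic closures, and add the reduced subscheme $Z_{n+1}=Y\setminus Y_i$ with $\theta(e_{n+1})=0$. A point lies in the new chart exactly when it factors through $Y_i$ and lies in the old one. Let $\Gamma$ be the set of all these charts.

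A point of $X$ with values in a local ring factors through some $X_{ij}$. Thus every point that lifts lies in $\Gamma$, and every point of $\Gamma$ with values in an admissible ring lifts. Parts (1) and (2) follow, because $R^{\sh}$ has the same value group $G$ as $R$ and is admissible when $p=0$ or $p>N$.

For (3), let $K$ be the fraction field of $R$. An extension whose ramification index is a power of $p$ has value group inside $G[1/p]$. If $y$ lifts over it, then $y$ lies in $\Gamma[1/p]$. Conversely, suppose that $y$ lies in $\Gamma[1/p]$. Then it lies in $\Gamma$ over the valuation ring of $K^w$, which is admissible, so it lifts there. The coordinates of the lift generate a finite extension of $K$ with value group inside $G[1/p]$. Its ramification index is a power of $p$.
\end{proof}

\section{Applications to lifting rational points}\label{s:global}

We prove the two parts of Theorem \ref{thm:global} in turn, and then give the examples behind Theorem \ref{thm:limits}.

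\subsection{Bounding the degree}

\begin{proof}[Proof of Theorem \ref{thm:global}(1)]
A point that lifts over an \'etale cover lies in $\Gamma$ at every prime by Theorem \ref{thm:main}(1). Conversely, a point that lies in $\Gamma$ at every prime lifts over every $A_\fp^{\sh}$. We must show that such a point lifts over a cover of bounded degree.

Ideals of $A$ are generated by two elements, so the preimage in $S$ of each affine open in Definition \ref{def:bound} is a union of two principal opens. Treating these separately and adding the degrees, we may assume that $Y=\Spec B$. We may also take for $\Gamma$ the union of the sets of charts given by Proposition \ref{prop:affine}.

Suppose that there are points $y_i\colon B\to A_i$ as above, for $i\in\NN$, such that $y_i$ lifts over no \'etale cover of degree at most $i$. Let $y^*\colon B\to A^*$ be their ultraproduct. An ultraproduct of ideals of the $A_i$ is generated by two elements, and its formation commutes with products. Every nonzero finitely generated ideal of $A^*$ arises in this way, and so is invertible. Hence the local rings of $A^*$ are valuation rings. The integer $N!$ is invertible in them.

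\emph{Claim: $y^*$ lies in $\Gamma$ at every prime $\fm$ of $A^*$.}

Fix a chart $c\in\Gamma$, with $Z_j=V(b_j)$ and $\theta\colon\NN^n\to M$. Let $S_{i,c}$ be the set of primes of $A_i$ at which $y_i$ lies in $c$. If it is empty, put $\fa_{i,c}=0$. Otherwise $y_i$ factors through $Z_0$ and all $y_i(b_j)$ are nonzero. Choose witnesses $h_\fp\colon M\to\NN$ at the nonzero primes of $S_{i,c}$, taking $h_\fp=0$ when $\fp$ divides no $y_i(b_j)$. The formula
\[
H_{i,c}(\mu)=\prod_{0\ne\fp\in S_{i,c}}\fp^{h_\fp(\mu)}
\]
defines a homomorphism from $M$ to the monoid of nonzero ideals of $A_i$. We have $(y_i(b_j))=H_{i,c}(\theta(e_j))\,\mathfrak r_j$, where no prime of $S_{i,c}$ contains the ideal $\mathfrak r_j$. Put $\fa_{i,c}=\prod_j\mathfrak r_j$.

The sets $S_{i,c}$ cover $\Spec A_i$, so $\sum_c\fa_{i,c}=A_i$. As $\Gamma$ is finite, there is a chart $c$ for which the ultraproduct $\fa^*_c$ is not contained in $\fm$. Then $S_{i,c}\ne\varnothing$ for almost all $i$, and $y^*$ factors through $Z_0$. Moreover, $y^*(b_j)$ generates $H^*_c(\theta(e_j))A^*_\fm$. So the map sending $\mu\in M$ to the valuation of a generator of $H^*_c(\mu)A^*_\fm$ shows that $y^*$ lies in $c$ at $\fm$. This proves the claim.

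By Theorem \ref{thm:main}(2) and quasicompactness, $y^*$ lifts over an affine \'etale cover of $\Spec A^*$. The cover and the lift descend to a finitely generated $B$-subalgebra $B_0\subseteq A^*$ \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. There is a $B$-algebra map $B_0\to A_i$ for almost all $i$. Pulling back along these maps lifts almost all $y_i$ over covers of bounded degree, a contradiction.
\end{proof}

\subsection{Connected covers}

We place a given cover inside one fibre of an \'etale family that has no empty fibre, and then move to an irreducible fibre.

\begin{lemma}\label{lem:family}
Let $V$ be a smooth, separated, geometrically connected scheme of finite type over an infinite field $K$. Let $L$ be a nonzero finite \'etale $K$-algebra with $V(L)\ne\varnothing$. There are a geometrically integral $K$-variety $W$, a morphism $W\to V$, and an \'etale surjection $\varphi\colon W\to(\PP^1_K)^k$ whose fibre over the origin has an $L$-point.

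If $V$ is of the form $X\times_Y\Spec K$, then $\deg\varphi$ can be bounded in terms of $f$ and $[L:K]$.
\end{lemma}

\begin{proof}
By the Jouanolou--Thomason device, some torsor under a vector bundle on $V$ is affine \cite[Proposition 4.4]{Wei}. Points valued in $L$ lift to it, so we may assume that $V$ is affine. Let $k=\dim V$ and $x\in V(L)$. A general affine linear projection $\psi\colon V\to\Aff^k$ is \'etale along $x$, and the coordinates of $\psi(x)$ are units of $L$. Shrink $V$ to the \'etale locus of $\psi$, and choose a nonzero polynomial $g$ vanishing on $\Aff^k\setminus\psi(V)$.

For a large integer $e>\deg g$, choose coprime separable polynomials $g_0,g_1\in K[t]$ of degree $e$, nonzero at $0$, such that $g_0$ kills every coordinate of $\psi(x)$. Set
\[
\gamma=t^{4e}g_0/g_1\colon\PP^1\longrightarrow\PP^1.
\]
Every geometric fibre of $\gamma$ has at least $e$ reduced points in $\Aff^1$. This is clear over $0$ and $\infty$. Any other fibre has length $5e$ and lies in $\Aff^1\setminus\{tg_0g_1=0\}$. Write $\gamma'/\gamma=g_2/(tg_0g_1)$. The polynomial $g_2$ has degree at most $2e$, and it is nonzero at the roots of $g_0$. A point of multiplicity $\mu\ge2$ in the fibre is a zero of $g_2$ of order at least $\mu-1\ge\mu/2$. So the nonreduced points contribute at most $4e$ to the length, as required.

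Let $W\subseteq V$ be the \'etale locus of $\varphi=\gamma^{\times k}\circ\psi$. It contains $x$, and $\varphi(x)=0$. Each geometric fibre of $\gamma^{\times k}$ contains a grid of side $e$ in $\Aff^k$ along which $\gamma^{\times k}$ is \'etale. Since $\deg g<e$, the polynomial $g$ does not vanish on the whole grid. Hence $W\to(\PP^1)^k$ is surjective.

For the last assertion, suppose given a sequence of fibres $V_i$ over fields $K_i$, and algebras $L_i$ of fixed degree, for which the least possible $\deg\varphi$ tends to infinity. We may assume that $Y=\Spec B$. The locus in $Y$ where the fibre is smooth, separated and geometrically connected is constructible. So the hypotheses hold for the ultraproducts $K^*$, $L^*$ and for $X\times_Y\Spec K^*$. Construct $W$ and $\varphi$ over $K^*$. All the data descend to a finitely generated $B$-subalgebra $B_0\subseteq K^*$, in such a way that $\varphi$ stays \'etale and surjective and $W$ has geometrically integral fibres over $B_0$. For almost all $i$, the induced map $B_0\to K_i$ specializes the model of $L^*$ to $L_i$. This gives solutions of bounded degree, a contradiction.
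\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}(2)]
Let $\Spec L$ be the generic fibre of a cover provided by part (1). For every prime $\fp$ there is a $K$-algebra map from $L$ to the fraction field $K_\fp^{\sh}$ of $A_\fp^{\sh}$. Apply Lemma \ref{lem:family} to $V=X\times_Y\Spec K$, and enlarge $d$, uniformly, so that $\deg\varphi\le d$.

There is a finite set $\Sigma$ of closed points of $S$ such that $\varphi$ extends to an \'etale surjection onto $(\PP^1_{S\setminus\Sigma})^k$. For $\fp\notin\Sigma$, \emph{every} $s\in(\PP^1)^k(K)$ extends over $A_\fp$, and so lifts to $W(K_\fp^{\sh})$. For $\fp\in\Sigma$, the origin lifts to $W(K_\fp^{\sh})$. By Hensel's lemma, so does every $s$ that is $\fp$-adically close enough to the origin.

We can find $s\in K^k$ that is this close to the origin at all primes of $\Sigma$ and has irreducible fibre. Here is the standard argument. Fix distinct $a_0,\dots,a_{|\Sigma|}\in A$, and a nonzero $c\in A$ highly divisible by the primes of $\Sigma$. As $K$ is Hilbertian, there is $u\in K^k$ such that all the points
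\[
\bigl(c/(u_1-a_{l_1}),\dots,c/(u_k-a_{l_k})\bigr),\qquad 0\le l_j\le|\Sigma|,
\]
are defined and have irreducible fibres. At each $\fp\in\Sigma$, the coordinate $u_j$ can be very close to at most one $a_l$. So one of these points is small at every prime of $\Sigma$.

Now $\varphi^{-1}(s)$ is the spectrum of a separable field extension $L'/K$ of degree at most $d$, which embeds in every $K_\fp^{\sh}$. The \'etale locus $S'$ of the normalization of $S$ in $L'$ is therefore connected and surjects onto $S$. Since $f$ is proper, the point $\Spec L'\to W\to V$ extends to a lift $S'\to X$ of $y$.
\end{proof}

Connectedness of the fibre cannot be dropped, as the disjoint union of the square and cube maps of $\Aff^1$ shows; see \cite[Example 4.22]{HMPP}.

\begin{remark}\label{rmk:models}
Suppose that $Y$ is a scheme over a domain $A_0$ with fraction field $K_0$, and that we only consider points in $A_0$-algebras containing $A_0$. This class is closed under ultraproducts, and Lemma \ref{lem:push} uses only the fibre over $\ker y$. So Theorems \ref{thm:main} and \ref{thm:global} hold, with the same proofs, when the inequality in Definition \ref{def:bound} is imposed only over $Y_{K_0}$. For a family in $\PP^m$ over a proper variety over a number field, $N$ can thus be computed before a model is chosen. Bad reduction does not force the removal of any further prime.
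\end{remark}

\subsection{Examples}\label{ss:examples}

The next two examples prove Theorem \ref{thm:limits}.

\begin{example}[Wild primes]
Let $R$, $p$, $q$, $r$ be as in Theorem \ref{thm:limits}(1). Let $\pi$ be a uniformizer and put $m=r+1$. Write $p=\sum_{i=1}^ma_iq^{i-1}$ with $0\le a_i<q$. Over $Y=\Spec R[y^{\pm1}]$, set
\[
g_i=X_{i+1}-X_i^q\quad(i<m),\qquad g_m=X_1^{a_1}\cdots X_m^{a_m}-y,
\]
and define $X\subseteq\Aff^m_Y$ by $\sum_{i=1}^m\pi^{i-1}g_i^m=0$. This equation has degree at most $m^2q$. It is nonconstant on every fibre: modulo $\pi$ it is $g_1^m$, and on the curve $g_1=\dots=g_{m-1}=0$ it is $\pi^{m-1}(X_1^p-y)^m$. At an $R$-point, the nonzero summands have distinct valuations modulo $m$, so the equation forces all $g_i$ to vanish. Hence $y\in R^\times$ lifts if and only if it is a $p$th power.

Take finitely many closed subschemes of $Y$. Their ideals are generated by finitely many elements $\pi^kP(y)$, with $P\in R[y]$ nonzero modulo $\pi$. As the residue field is infinite, there is $u\in R^\times$ such that all the $P(u^p)$ are units. The points $u^p$ and $(1+\pi)u^p$ then have the same contact orders. The first lifts. The second does not, since $w^p\equiv1\pmod\pi$ implies $w\equiv1\pmod\pi$ and then $w^p\equiv1\pmod{\pi^2}$.
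\end{example}

\begin{example}[No finite \'etale cover]
Let $Y=\Aff^2_\CC$ have coordinates $a,b$. Consider the double covers of the projective $u$-line given by
\[
E\colon z^2=u^3-1,\qquad C\colon w^2=a^4+a(u-b)^2.
\]
Here $E$ is an elliptic curve and $C$ is a family of projective conics over $Y$. Let $X=E\times_{\PP^1}C$, which is proper over $Y$.

Let $S\subseteq\Spec\CC[t]$ be the complement of $k\ge1$ points of $\PP^1$, and let $K=\CC(t)$. Choose distinct $t_0,\dots,t_k\in S$, put $a=\prod_j(t-t_j)$, and take $b\in\CC[t]$ with
\[
b\equiv0\pmod{(t-t_0)^2},\qquad b\equiv2\pmod{(t-t_j)^2}\quad(j\ge1).
\]
There are infinitely many choices of $a$, and infinitely many $b$ for each. So the points $y=(a,b)$ are Zariski dense in $\Aff^2_K$. The branch points $b\pm\sqrt{-a^3}$ of $C_y$ are distinct and not $K$-rational, so they differ from those of $E$. Thus $X_y$ is a smooth geometrically connected curve over $K$.

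The point $y$ lifts \'etale locally on $S$. Near $t_j$, take $u=b$ and $w=a^2$, and extract a square root of the unit $b^3-1$. Near any other point, take a constant $u$ for which both right hand sides are units.

Suppose that $y$ lifts over a finite \'etale cover $S'\to S$. We may assume that $S'$ is connected, of degree $e$, with smooth compactification $\overline{S'}$ of genus $g$. At each of the $(k+1)e$ points above the $t_j$, we have $v(a)=1$. In particular $a$ is not a square in $\CC(S')$, so $u\ne\infty$. If $v(u-b)\le1$ at one of these points, then $v(w^2)=1+2v(u-b)$ is odd, which is absurd. So $v(u-b)\ge2$ at all of them. It follows that $u$ takes both values $0$ and $2$, and that it ramifies at all these points. Since $E\to\PP^1$ is unramified over $0$ and $2$, the nonconstant map $\overline{S'}\to E$ ramifies there too. The Riemann--Hurwitz formulas for this map and for $t\colon\overline{S'}\to\PP^1$ give
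\[
(k+1)e\le2g-2\le(k-2)e,
\]
a contradiction.
\end{example}

\begin{remark}\label{rmk:conics}
Let $S$ be a nonempty open subset of the spectrum of the ring of integers of a number field $K$. Every smooth conic over $K$ has a point over each $K_\fp^{\sh}$. Given $d$, the Hermite--Minkowski theorem leaves only finitely many connected finite \'etale covers of $S$ of degree at most $d$. A conic ramified at two primes that split completely in all of them has a point over none of their function fields. So already for the family of plane conics, the cover in Theorem \ref{thm:global} cannot be both finite and of bounded degree.
\end{remark}

\appendix
\section{Background}\label{app}

\subsection{Strictly henselian fields}
We refer to \cite[Chapter 5]{EP} for ramification theory. The strict henselization of a valuation ring is a valuation ring with the same value group. If $K$ is strictly henselian, its valuation extends uniquely to $\overline K$, and $\Aut(\overline K/K)$ acts trivially on the residue field of $\overline K$. Dividing by an element of $K$, we deduce that
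\begin{equation}\label{eq:inertia}
v(\sigma z-z)>v(z)\qquad\text{for }\sigma\in\Aut(\overline K/K)\text{ and }v(z)\in G_K.
\end{equation}
In a strictly tame field every element is a $p$th power, since otherwise some $T^p-a$ would be irreducible. Such a field is therefore perfect, with $p$-divisible value group.

\begin{lemma}\label{lem:tame}
Let $K$ be a valued field of residue characteristic $p>0$.
\begin{enumerate}
\item Suppose that $K$ is strictly tame, and let $\lambda\in\overline K^\times$ have valuation of order $n$ modulo $G_K$. Then $p\nmid n$, and the residue of $\sigma\lambda/\lambda$ defines a surjective character $\Aut(\overline K/K)\to\mu_n$.
\item There is a strictly tame algebraic extension $K^w/K$ with value group $G_K[1/p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $G_K$ is $p$-divisible, $p\nmid n$. By \eqref{eq:inertia}, the character depends only on $v(\lambda)$, so we may assume that $\lambda^n=a\in K$. The polynomial $T^n-a$ is irreducible and separable, so Galois permutes its roots transitively.

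(2) This construction is from \cite{KPR}. We may assume that $K$ is strictly henselian. Its absolute Galois group has a normal pro-$p$ subgroup, the wild inertia, with quotient of order prime to $p$. The Schur--Zassenhaus theorem provides a complement. Its fixed field $K^w\subseteq\overline K$ is perfect and has Galois group of order prime to $p$, so it is strictly tame. Every $z\in(K^w)^\times$ has degree $p^k$ over $K$ for some $k$, and taking the norm shows that $p^kv(z)\in G_K$. As the value group of $K^w$ is $p$-divisible, it equals $G_K[1/p]$.
\end{proof}

\subsection{Ultraproducts}
An ultraproduct over a directed set is always taken along an ultrafilter containing all the sets $\{i:i\ge i_0\}$, and ``almost all'' refers to this ultrafilter. \L o\'s's theorem states that a first order formula holds in the ultraproduct if and only if it holds in almost all factors. Being strictly henselian is expressed by a family of first order sentences, and so is being strictly tame of a given residue characteristic. If $B$ is Noetherian, a map from a finitely generated $B$-algebra to an ultraproduct of $B$-algebras $A_i$ is a solution of finitely many equations. It is therefore induced by maps to almost all $A_i$.

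\end{document}
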